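\documentclass[prb,onecolumn,aps,a4paper]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts,bm,braket}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bw}{\bm{\omega}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bxi}{\bm{\xi}}

\begin{document}

\title{An exact theory of nonequilibrium steady states between chaotic reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two infinite reservoirs at different temperatures are expected to reach a nonequilibrium steady state (NESS). For chaotic reservoirs, the evidence has come from perturbation theory and numerics. We prove it at arbitrary coupling strength for two reservoirs joined by a random matrix of the eigenstate-thermalization form. We obtain an exact formula for the steady current and show that the entropy production $\sigma$ is strictly positive. The solution settles the nonequilibrium steady state hypothesis (NESSH), according to which a state evolves into NESS exactly when the variance of its off-diagonal elements diverges as $1/\epsilon^2$ at small energy difference $\epsilon$. The hypothesis is false. A steady current keeps the variance bounded, and the singularity lies instead in the covariance between the density matrix and the current. For energy-shell states the variance diverges if and only if there is \emph{no} steady current, and it then scales as $|\epsilon|^{-1/2}$. For wide shells at small bias, the law $1/\epsilon^2$ is replaced by $1/[\epsilon^2+(\sigma/4)^2]$. We also rule out NESSH for two classes of initial states in lattice models without randomness.
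\end{abstract}

\maketitle

\section{Introduction}

Heat flows at a constant rate between two large bodies at different temperatures. It is hard to derive this fact from the Schr\"odinger equation. The thermodynamic limit has to be taken first, and the dynamics must then be controlled for all times. The resulting state is called a nonequilibrium steady state (NESS). Its existence and the positivity of its entropy production have been proved for independent fermions~\cite{nenciu} and for a small system weakly coupled to ideal Fermi gases~\cite{jp}. A generic reservoir, however, is chaotic. The matrix elements of its observables behave as random numbers with a smooth envelope, as stated by the eigenstate thermalization hypothesis (ETH)~\cite{deutsch,srednicki}.

Several approaches to chaotic reservoirs have been developed. Xu, Guo and Poletti~\cite{xu} found typical quasisteady currents at weak coupling by perturbation theory and numerics. Solvable examples at leading order in the coupling are given in Ref.~\cite{loga}. Li and Chen~\cite{li} took the coupling to be a Gaussian random matrix and computed the first two nonvanishing orders of the energy current. Rigorous work on such models concerns relaxation. Lebowitz and Pastur~\cite{lp} coupled a two-level system to one macroscopic reservoir by a random matrix. Erd\H{o}s \emph{et al.}~\cite{erdos} proved a relaxation formula, studied earlier in Ref.~\cite{dr}, in the van Hove limit of vanishing coupling. To our knowledge, a steady current between two such reservoirs has not been established at any fixed coupling.

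A nonperturbative description was proposed by Wang~\cite{wang} and extended by Yang and Wang~\cite{yang}. Let $\ket{\alpha}$ and $\ket{\alpha'}$ be eigenstates of the total Hamiltonian, with mean energy $\bar E$ and energy difference $\epsilon$. The nonequilibrium steady state hypothesis (NESSH) asserts that an initial state $\hat\rho$ evolves into NESS if and only if
\begin{equation}\label{eq:nessh}
\overline{|\rho_{\alpha\alpha'}|^2}\propto 1/\epsilon^2 \qquad (\epsilon\to0).
\end{equation}
The bar is an average over a thin energy shell, and the thermodynamic limit is taken first. The argument for Eq.~(\ref{eq:nessh}) treats the correlation coefficient between the density matrix and the current as a constant. Foini, Dymarsky and Pappalardi~\cite{foini} later proposed an ansatz for thermalizing states in which such coefficients are exponentially small and depend on $\epsilon$. Both proposals were tested numerically.

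In this paper we solve a bipartite random-matrix model at every coupling strength. We prove that it reaches a NESS and calculate that state (Theorem 1). We then find the laws that take the place of Eq.~(\ref{eq:nessh}) (Theorems 2--4). Finally we show that Eq.~(\ref{eq:nessh}) also fails in ordinary lattice models (Theorem 5).

Our tools have a long history. The self-consistent equation for the strength function goes back to Wigner~\cite{wigner}, and the free-probability limit of Gaussian band matrices to Shlyakhtenko~\cite{shl}. The steady-state equations have the form of the noncrossing approximation~\cite{nca}, which is exact here. We control the long time limit by the spectral method used for Markov chains~\cite{hh}.

\section{Definition of the model}
\label{sec:model}

Let $\hat H=\hat H_L+\hat H_R+\hat V$ and $\hbar=1$. The system's size is $N$ and the dimension of its Hilbert space is $d$. We denote a product of reservoir eigenstates by $\ket a$. Its two energies form a vector $\bx_a=(x_{aL},x_{aR})$, measured from the macroscopic energies at which the reservoirs are prepared. We write $\hat\bx=(\hat H_L,\hat H_R)$, and $D(\bx)>0$ for the smoothed density of product states.

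The coupling is a real symmetric matrix. Up to symmetry, its entries are independent Gaussian numbers with zero mean and with variances of the ETH form
\begin{equation}\label{eq:model}
\Lambda_{ab}=\EE\, V_{ab}^2=\frac{v(\bx_b-\bx_a)}{\sqrt{D(\bx_a)D(\bx_b)}} .
\end{equation}
Here $\EE$ is the ensemble average. This is the bipartite model of Ref.~\cite{wang}, supplied with an envelope $v$ and a thermodynamic density of states. We make three assumptions.

(1) The envelope $v\geq0$ is smooth, even, compactly supported and independent of $N$, with $v(\bm 0)>0$. Its magnitude is arbitrary.

(2) The reservoirs have inverse temperatures $\bb=(\beta_L,\beta_R)$. Precisely, as $N\to\infty$ we have $D(\bm0)\to\infty$ and $D(\bx)/D(\bm 0)\to e^{\bb\cdot\bx}$ uniformly on bounded sets. Also, $\sum_a\varphi(\bx_a)/D(\bx_a)\to\int d\bx\,\varphi$ for every continuous $\varphi$ of compact support.

(3) The coupling energy is not extensive: $\max_a\sum_b\Lambda_{ab}$ stays bounded. The largest variance $\Lambda_*$ obeys $\Lambda_*\ln d\to0$.

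For example, the levels of reservoir $j$ may be the quantiles of the density $e^{N+\beta_jx}$ on $|x|\le\sqrt N$.

We call an initial state \emph{admissible} if it is independent of $\hat V$ and is supported on the span of the states with $|\bx_a|\le r$. The width $r$ is arbitrary but independent of $N$. The state may be pure, mixed or entangled. A \emph{shell state} is an admissible state $\hat\rho\propto f(\hat\bx)$, where $f\ge0$ is a fixed smooth function of compact support.

For a smooth function with $\phi(-\bw)=\phi(\bw)^*$, we define an operator by $(O_\phi)_{ba}=V_{ba}\,\phi(\bx_b-\bx_a)$. Polynomials in such operators are called \emph{junction observables}. The coupling energy corresponds to $\phi=1$. The current $\hat I=i[\hat H,\hat H_R]$ into the right reservoir corresponds to $\phi=-i\omega_R$.

At finite $N$ the time average of $I(t)$ is zero, because $\hat H_R$ is bounded. Following Ref.~\cite{wang}, we say that a state evolves into NESS if $\lim_{t\to\infty}\lim_{N\to\infty}I(t)$ exists and is nonzero.

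The shell averages of matrix elements are collected in
\begin{align}
W_N(\epsilon)&=\frac{1}{\Tr\hat\rho^2}\sum_{\alpha,\alpha'}|\rho_{\alpha\alpha'}|^2\,\delta(\epsilon-E_\alpha+E_{\alpha'}),\\
M_N(\epsilon)&=\sum_{\alpha,\alpha'}\rho_{\alpha\alpha'}O_{\alpha'\alpha}\,\delta(\epsilon-E_\alpha+E_{\alpha'}).
\end{align}
We refer to them as the variance and the covariance. Their Fourier transforms $\int d\epsilon\, e^{-i\epsilon t}(\cdots)$ are $F_N(t)=\Tr[\hat\rho\hat\rho(t)]/\Tr\hat\rho^2$ and $O(t)$, respectively. We take $N\to\infty$ after integrating against a smooth test function, and call the limits $W$ and $M$. This is the order of limits prescribed for Eq.~(\ref{eq:nessh}). After summation over $\bar E$, NESSH says that some multiple $c_NW_N$ converges on $\epsilon\neq0$ to a function which grows as $1/\epsilon^2$.

\section{Nonequilibrium steady state at arbitrary coupling}
\label{sec:ness}

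Let us first take the thermodynamic limit. A transition caused by $\hat V$ changes the reservoir energies by $\bw=(\omega_L,\omega_R)$ and their sum by $u=\omega_L+\omega_R$. Summed over final states, its weight is
\begin{equation}
\kappa(\bw)=v(\bw)\,e^{\bb\cdot\bw/2},\qquad k(u)=\int d\omega\,\kappa(u-\omega,\omega).
\end{equation}
The limiting wave function has components $\psi_n(\bw_1,\dots,\bw_n)$, $n\ge0$, labeled by an ordered list of transitions. It belongs to the space $\bigoplus_n L^2(\kappa\,d\bw)^{\otimes n}$. The empty list is denoted by $\Omega$. The operator $\ell_\phi$ appends one transition:
\begin{equation}
(\ell_\phi\psi)_{n+1}=\psi_n(\bw_1,\dots,\bw_n)\,\phi(\bw_{n+1}),\qquad
\ell_\phi^\dag\ell_{\phi'}=\int d\bw\,\kappa\,\phi^*\phi' .
\end{equation}
The total energy change is $\bX=\sum_j\bw_j$. We set
\begin{equation}
\mathsf H=X_L+X_R+\ell_1+\ell_1^\dag,\qquad \psi_t=e^{-i\mathsf Ht}\Omega,
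\end{equation}
and write $\langle\cdots\rangle_t$ for the expectation value in $\psi_t$. Appendix~\ref{app:limit} shows that, for every admissible state and every junction observable,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}O(t)=\langle\mathsf O\rangle_t
\end{equation}
in probability. Here $\mathsf O$ is obtained by the substitution $\hat O_\phi\to\ell_\phi+\ell_\phi^\dag$.

The resolvent vector $\Psi(z)=(z-\mathsf H)^{-1}\Omega$ can be found exactly. On the nonempty lists with a given first entry $\bw_1$, the Hamiltonian acts as $u_1$ plus a copy of $\mathsf H$. We eliminate these lists from $(z-\mathsf H)\Psi=\Omega$ and iterate. The result is
\begin{align}
g(z)&=\Big[z-\int du\,k(u)\,g(z-u)\Big]^{-1},\label{eq:g}\\
\Psi_n(z)&=\prod_{j=0}^n g(z-Y_j),\qquad Y_j=u_1+\dots+u_j,\quad Y_0=0,\label{eq:Psi}
\end{align}
where $g(z)=\braket{\Omega|\Psi(z)}$. Equation~(\ref{eq:g}) is a contraction at large $\mathrm{Im}\,z$, so it has only one analytic solution with $|g|\le1/\mathrm{Im}\,z$.

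Appendix~\ref{app:T} shows that $g$ is smooth up to the real axis. The strength function $A(y)=-\mathrm{Im}\,g(y)/\pi$ is a positive probability density, and it satisfies
\begin{equation}\label{eq:A}
A(y)=|g(y)|^2\int du\,k(u)\,A(y-u).
\end{equation}
The same appendix shows that the reflected equation
\begin{equation}\label{eq:B}
B(y)=|g(y)|^2\int du\,k(u)\,B(y+u),\qquad \int dy\,B=1,
\end{equation}
has a unique integrable solution, and that it is positive. Both $A$ and $B$ are continuous and decay faster than any exponential. The function $B$ describes how the broadened level is occupied in the steady state.

{\bf Theorem 1. At any coupling strength, every junction observable has a limit $O_+=\lim_{t\to\infty}\lim_{N\to\infty}O(t)$. The limit is the same for all admissible states and is approached faster than any power of $1/t$. The steady current is}
\begin{equation}\label{eq:J}
J=2\pi\int dy\int d\bw\;\omega_R\,B(y)\,\kappa(\bw)\,A(y-u).
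\end{equation}
{\bf It vanishes if $\beta_L=\beta_R$. Otherwise $\sigma=(\beta_R-\beta_L)J$ is strictly positive.}

The convergence and Eq.~(\ref{eq:J}) are proved in Appendix~\ref{app:time}, where Eq.~(\ref{eq:state}) gives all the other steady values. Here we prove the statements about the sign. Put $\Delta\beta=\beta_R-\beta_L$ and
\begin{equation}
p(y,\bw)=2\pi B(y)\kappa(\bw)A(y-u),\qquad \tilde p(y,\bw)=p(y-u,-\bw).
\end{equation}
By Eqs.~(\ref{eq:A}) and~(\ref{eq:B}), the variables $y$ and $y-u$ have the same marginal under $p$, namely $2\pi AB/|g|^2$. In particular $\int pu=0$, so the left reservoir loses what the right one gains. Wherever $v>0$ we have
\begin{equation}\label{eq:ratio}
\ln\frac{p}{\tilde p}=\beta_Lu+\Delta\beta\,\omega_R+\ln\frac{B(y)}{A(y)}-\ln\frac{B(y-u)}{A(y-u)} .
\end{equation}
The last two terms are integrable against $p$, since $A$ and $B$ decay rapidly and $|g|^{-2}\le C(1+y^2)$. Their integrals cancel. Therefore
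\begin{equation}\label{eq:sigma}
\sigma=\int p\ln\frac p{\tilde p}=\frac12\int(p-\tilde p)\ln\frac p{\tilde p}\ \geq0 .
\end{equation}
This has the form of Schnakenberg's formula~\cite{schnak}, although we made no Markov approximation. If $\Delta\beta\ne0$, Eq.~(\ref{eq:ratio}) is nonzero at $u=0$ and small $\omega_R\neq0$, and hence on an open set. So $\sigma>0$. If $\beta_L=\beta_R=\beta$, then $k(-u)=e^{-\beta u}k(u)$, and $B\propto e^{-\beta y}A$ solves Eq.~(\ref{eq:B}). In this case $p=\tilde p$, and $J=0$ because $\omega_R$ is odd under the reversal.

Let us check the weak coupling limit by replacing $v$ with $cv$ and sending $c\to0$. The integral in Eq.~(\ref{eq:g}) is then uniformly $O(c)$, and $A,B\le Cc|g|^2$. Both densities therefore tend to $\delta(y)$. We obtain
\begin{equation}
J/c\to2\pi\int d\omega\,\omega\,v(-\omega,\omega)\sinh(\Delta\beta\,\omega/2),
\end{equation}
which is the golden-rule current of perturbative treatments~\cite{xu,li}. It must fail at large $c$, since $|J|\le2\|\ell_{\omega_R}\|\propto\sqrt c$. Equation~(\ref{eq:J}) holds for all $c$.

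\section{Structure of the density matrix}

\subsection{The pole in the covariance}

$\mathsf H$ is real, so $\psi_{-t}=\psi_t^*$. The complex conjugate of a junction observable is again a junction observable. Theorem 1 thus also gives a limit $O_-$ as $t\to-\infty$. The function
\[
\langle\mathsf O\rangle_t-\tfrac12(O_++O_-)-\tfrac12(O_+-O_-)\,\mathrm{sgn}\,t
\]
decays faster than any power, so its Fourier transform is smooth. We arrive at the following law.

{\bf Theorem 2. For every admissible state and every junction observable,}
\begin{equation}\label{eq:M}
M(\epsilon)=\frac{O_++O_-}{2}\,\delta(\epsilon)+\frac{i(O_+-O_-)}{2\pi}\,\mathcal P\frac1\epsilon+M_{\rm reg}(\epsilon),
\end{equation}
{\bf where $\mathcal P$ is the principal value and $M_{\rm reg}$ is smooth and bounded. For the current, $O_\pm=\pm J$ and the singular part is $(iJ/\pi)\,\mathcal P(1/\epsilon)$.}

Wang~\cite{wang} already noticed that a steady current requires a pole in this sum, and attributed the pole to the modulus of $\rho_{\alpha\alpha'}$. We show next that the modulus does not carry it.

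\subsection{A steady current keeps the variance finite}
\label{sec:var}

Write $\hat U=e^{-i\hat Ht}$ and $p_{ab}=\EE|U_{ab}|^2$. The matrix $U$ is symmetric because $H$ is real. Define
\begin{equation}
z_N(t)=\max_{|\bx_a|\le r}\ \sum_{|\bx_b|\le r}p_{ab}\,e^{-\bb\cdot(\bx_b-\bx_a)/2}.
\end{equation}
We want to average $\Tr[\hat\rho\hat\rho(t)]=\sum\rho_{ab}U_{bc}\rho_{ce}U^*_{ae}$. The ensemble is invariant under a change of sign of any basis vector, so the four indices must coincide in pairs. This leaves
\begin{equation}
\EE\,\Tr[\hat\rho\hat\rho(t)]=\sum_{a,b}\rho_{aa}\rho_{bb}\,p_{ab}
+\sum_{a\ne b}\left(|\rho_{ab}|^2\,\EE\,U_{bb}U_{aa}^*+\rho_{ab}^2\,p_{ab}\right).
\end{equation}
In the first sum we use
\[
2\rho_{aa}\rho_{bb}\le\rho_{aa}^2e^{-\bb\cdot(\bx_b-\bx_a)/2}+\rho_{bb}^2e^{-\bb\cdot(\bx_a-\bx_b)/2},
\]
which bounds it by $z_N\sum_a\rho_{aa}^2$. One of these two exponentials is at least one, so each $p_{ab}$ is at most $z_N$. By the Cauchy--Schwarz inequality, so is $|\EE\,U_{bb}U_{aa}^*|$. Hence $0\le\EE F_N\le2z_N$.

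Now apply Eq.~(\ref{eq:limh}) to $e^{-\bb\cdot\bx/2}$ times a continuous cutoff that lies between zero and one and equals one on $|\bx|\le r$. We find
\begin{equation}\label{eq:FZ}
\limsup_{N\to\infty}\EE F_N(t)\le2Z(t),\qquad Z(t)=\big\langle e^{-\bb\cdot\bX/2}\big\rangle_t .
\end{equation}
The quantity $\bb\cdot\bX$ is the entropy gained by the reservoirs. Thus $Z$ is the generating function of entropy production at its symmetric point~\cite{jopp}. It is even in $t$. Appendix~\ref{app:time} proves that
\begin{equation}\label{eq:Zmom}
\int_0^\infty dt\,t^mZ(t)<\infty\quad\text{for all } m\ge0,\qquad\text{if }\beta_L\neq\beta_R .
\end{equation}

The fluctuations of $F_N$ vanish as $N\to\infty$ (Appendix~\ref{app:limit}). The second moment of $W_N$ is at most $(4r+2\|\hat V\|)^2$, so no weight escapes to infinity. Every limit point $W$ is therefore a probability measure whose Fourier transform lies between $0$ and $2Z$. Fourier inversion gives part (a) of the next theorem. Part (b) is proved in Appendix~\ref{app:var}.

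{\bf Theorem 3. (a) Let $\beta_L\ne\beta_R$. For any sequence of admissible states, every limit point of $W_N$ is a smooth probability density, and}
\begin{equation}\label{eq:bound}
W(\epsilon)\le\frac2\pi\int_0^\infty dt\,Z(t)<\infty .
\end{equation}
{\bf (b) Let $\beta_L=\beta_R$. For every shell state, $W_N$ converges to a probability density with}
\begin{equation}\label{eq:sqrt}
W(\epsilon)=\frac{h_*}{\sqrt{2\mathcal D|\epsilon|}}+O\!\left(\ln\frac1{|\epsilon|}\right)\qquad(\epsilon\to0).
\end{equation}
{\bf Here $h_*>0$ is given by Eq.~(\ref{eq:hstar}), and $\mathcal D=\lim_{\Delta\beta\to0}J/\Delta\beta>0$ is the linear response coefficient.}

The bound~(\ref{eq:bound}) depends neither on the state nor on $r$. Since $W$ has unit weight, a different normalization cannot produce a singularity. At unequal temperatures, then, every admissible state evolves into NESS, and none obeys Eq.~(\ref{eq:nessh}). For shell states the criterion of Ref.~\cite{wang} is reversed: {\bf the variance diverges if and only if the state does not evolve into NESS.}

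The reason is that $W(0)$ measures the total time during which $\hat\rho(t)$ overlaps with $\hat\rho$. A steady current carries the reservoirs away from their initial energies, and this time is finite. Without a current the exchanged energy only diffuses, and this time is infinite.

\subsection{The variance at small bias}

There is a regime in which $1/\epsilon^2$ does appear. For a shell state, Eq.~(\ref{eq:limh}) and assumption (2) give
\begin{equation}\label{eq:Fh}
\lim_{N\to\infty}F_N(t)=\langle h(\bX)\rangle_t,\qquad
h(\bX)=\frac{\int d\bx\,e^{\bb\cdot\bx}f(\bx)f(\bx+\bX)}{\int d\bx\,e^{\bb\cdot\bx}f(\bx)^2}.
\end{equation}
Consider the wide shells $f(\bx)=e^{-\bb\cdot\bx/2}f_0(\bx/r)$. They spread $\Tr\hat\rho^2$ smoothly over a range of energies of order $r$. For them $0\le h\le e^{-\bb\cdot\bX/2}$, and $h$ tends to this bound as $r\to\infty$. If $\Delta\beta\ne0$, Eq.~(\ref{eq:Zmom}) and dominated convergence show that $W$ tends uniformly to $W_0(\epsilon)=\int dt\,e^{i\epsilon t}Z(t)/2\pi$.

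{\bf Theorem 4. Let $\gamma=\sigma/4$. As $\Delta\beta\to0$ at fixed $\beta_L=\beta$ and fixed $\epsilon/\gamma$,}
\begin{equation}\label{eq:lorentz}
W_0(\epsilon)=\frac{\zeta+o(1)}{\pi}\,\frac{\gamma}{\epsilon^2+\gamma^2},\qquad
\zeta=\frac{\left(\int dy\,A\,e^{-\beta y/2}\right)^2}{\int dy\,A\,e^{-\beta y}} .
\end{equation}

The proof is in Appendix~\ref{app:var}. The scaling~(\ref{eq:nessh}) is the tail of this Lorentzian. In Ref.~\cite{wang} its lower cutoff was expected to vanish in the thermodynamic limit. The cutoff in fact stays finite and equals one quarter of the entropy production rate.

\subsection{Products of eigenstates}

The random-matrix numerics of Ref.~\cite{wang} used $\hat\rho=\ket a\bra a$. In this case $|\rho_{\alpha\alpha'}|^2=|\braket{\alpha|a}|^2|\braket{\alpha'|a}|^2$, a factorization also used in Ref.~\cite{foini}. For $\bx_a\to\bm0$, Eq.~(\ref{eq:limU}) yields the variance resolved in both energies:
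\begin{equation}\label{eq:pure}
\sum_{\alpha,\alpha'}|\rho_{\alpha\alpha'}|^2\,\delta(E-E_\alpha)\,\delta(E'-E_{\alpha'})\to A(E)A(E').
\end{equation}
It is bounded and depends on the model only through $k$. Take $v=v_1(u)\,v_2(\omega_R-\omega_L)$. Then $k\propto v_1(u)e^{(\beta_L+\beta_R)u/4}$, and an unbiased junction with a rescaled envelope has exactly the same $k$. One junction carries a current and the other does not. No criterion based on the variance~(\ref{eq:pure}) alone can distinguish them.

If $A$ is approximated by a Lorentzian of full width $\Gamma$, Eq.~(\ref{eq:pure}) is proportional to $(\epsilon^2+\Gamma^2)^{-2}$ when $\bar E$ is at the peak. This is constant at small $\epsilon$ and falls as $1/\epsilon^4$ at large $\epsilon$. Multiplied by $\epsilon^2$, it has a broad maximum at $\epsilon=\Gamma$. These features resemble the three regimes reported in Ref.~\cite{wang}, with the maximum in the role of the plateau. This is only an interpretation of those data, because the model simulated there does not satisfy our assumptions.

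\section{NESSH in lattice models}

The failure of Eq.~(\ref{eq:nessh}) is not special to random matrices. Let us consider two situations with an arbitrary deterministic Hamiltonian.

(1) $\hat H=\hat H_L+\hat H_R+\hat V$, and the norms of $\hat V$, $[\hat H_L,\hat V]$ and $[\hat H_R,\hat V]$ are bounded in $N$. This covers lattices with bounded short-range interactions that are joined through finitely many sites. The initial state is a product $\ket a$ of reservoir eigenstates, and it evolves into NESS.

(2) $\hat H$ is a spin Hamiltonian on $N$ sites with bounded short-range interactions. The initial state is a pure product over sites, and its energy variance $\Delta_H^2$ is at least a constant times $N$.

{\bf Theorem 5. In both situations, if $c_NW_N$ converges on $\epsilon\ne0$ to a locally finite measure, then this measure has finite weight on $0<|\epsilon|\le1$. In particular, Eq.~(\ref{eq:nessh}) cannot hold.}

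In situation (1), $I(0)=0$, while $I(t_0)$ has a nonzero limit at some fixed $t_0$. The inequality $|dI/dt|\le2\Delta_H\|\hat I\|$ then bounds $\Delta_H$ from below, uniformly in $N$. The second moment of $W_N$ is $m_2=2\Delta_H^2$. Its fourth moment obeys
\begin{equation}
m_4\le16\,\big\|(\hat H-x_{aL}-x_{aR})^2\ket a\big\|^2\le16\,\big\|[\hat H_L+\hat H_R,\hat V]+\hat V^2\big\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, the set $\epsilon^2\ge m_2/2$ has weight at least $m_2^2/4m_4$. The set $|\epsilon|>\epsilon_2$ has weight at most $m_4/\epsilon_2^4$. So a fixed range $0<\epsilon_1\le|\epsilon|\le\epsilon_2$ has a weight bounded from below. This forces $c_N$ to be bounded, and the limit has finite total weight.

In situation (2) we use the cluster expansion of Wild and Alhambra~\cite{wild}. For such states and Hamiltonians, it gives a $t_1>0$ independent of $N$ such that
\[
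\ln\braket{e^{-i\hat Ht}}=-i\braket{\hat H}t-\Delta_H^2t^2/2+O(N|t|^3)\qquad(|t|\le t_1).
\]
Here $F_N=|\braket{e^{-i\hat Ht}}|^2$. After decreasing $t_1$, we get $\Delta_HF_N(t)\to\sqrt\pi\,\delta(t)$ on this interval. Hence
\begin{equation}
\Delta_H\int d\epsilon\,\varphi\,W_N\to\frac1{2\sqrt\pi}\int d\epsilon\,\varphi
\end{equation}
for every Schwartz function $\varphi$ whose Fourier transform is supported in $[-t_1,t_1]$. Choose such a function $\varphi_0\ge0$ that is positive on $[-1,1]$. It shows that this interval has weight $O(1/\Delta_H)$. Next choose
\[
\varphi(\epsilon)=\left[1-(\epsilon-2l)^2/l^2\right]\varphi_0(\epsilon-2l),
\]
with $l$ so large that $\int\varphi>0$. Since $\varphi\le0$ outside $[l,3l]$, that interval has weight at least a constant times $1/\Delta_H$. Thus $c_N=O(\Delta_H)$, and the theorem follows. The result agrees with the flat variance that the ansatz of Ref.~\cite{foini} predicts for these states.

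\section{Conclusions}

Two reservoirs joined by a random matrix of the ETH form reach a steady state at every coupling strength. That state remembers only the two temperatures. It is determined by Eqs.~(\ref{eq:g}) and~(\ref{eq:B}), and heat always flows from the hotter reservoir to the colder one.

The solution also shows how NESS is encoded in the eigenbasis. The covariance between the density matrix and the current has a pole with residue $iJ/\pi$, while the variance of the density matrix is bounded. For shell states the variance diverges only when the current vanishes. The scaling proposed in Ref.~\cite{wang} survives as the tail of a Lorentzian whose width is set by the entropy production.

Theorems 1--4 treat chaos in the random-matrix sense. The matrix elements of a real local coupling are correlated, and we do not claim that Eq.~(\ref{eq:J}) is exact for it. Theorem 5 needs no randomness, but it does not establish that a given interacting lattice model reaches a NESS. That problem remains open.

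\appendix

\section{The thermodynamic limit}
\label{app:limit}

A symmetric matrix with independent centered Gaussian entries satisfies~\cite{bvh}
\[
\EE\|\hat V\|\le C\Big[\big(\max_a\sum_b\Lambda_{ab}\big)^{1/2}+(\Lambda_*\ln d)^{1/2}\Big].
\]
As a function of the underlying standard Gaussian variables, $\hat V$ is Lipschitz in operator norm with constant $\sqrt{2\Lambda_*}$. By Gaussian concentration, $\EE\,e^{c\|\hat V\|}$ is bounded in $N$ for every $c$. We may take $\phi$ to have compact support. Its Fourier representation expresses $\hat O_\phi$ as an integral of unitary conjugates $e^{i\bm\chi\cdot\hat\bx}\hat Ve^{-i\bm\chi\cdot\hat\bx}$. So $\|\hat O_\phi\|\le C_\phi\|\hat V\|$.

Consider a product of $n$ operators $\hat O_\phi$, possibly with a factor $\varphi(\hat\bx)$ inserted, where $\varphi$ is continuous and compactly supported. Its diagonal element at $a$ is a sum over closed walks of $n$ steps. A walk contributes to the average only if it uses every undirected edge an even number of times.

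Group the walks by their pattern of coinciding sites. If a pattern visits $m$ sites other than $a$, then $m\le n/2$. Choose a spanning tree and sum one factor $\Lambda$ per tree edge, using assumption (3). Bound the other $n/2-m$ factors by $\Lambda_*$. The pattern contributes $O(\Lambda_*^{n/2-m})$. Only trees with every edge used twice survive.

For these trees, the same estimate lets us drop the condition that the sites be distinct. By assumption (2), the sum over each new site tends to $\int d\bw\,\kappa(\bw)$. This holds along any sequence with $\bx_a$ convergent, and therefore uniformly in $|\bx_a|\le r$. A step away from the root appends $\bw$ with a factor $\phi(\bw)$. A step back removes it with a factor $\phi(-\bw)=\phi(\bw)^*$. These are the actions of $\ell_\phi$ and $\ell_\phi^\dag$.

In the interaction picture, $\hat V(t)$ is $\hat O_\phi$ with $\phi=e^{iut}$. The above result therefore applies to each term of the Dyson series. The term of order $n$ is bounded by $(2|t|\|\hat V\|)^n/n!$ times the norm of the observable, so the limit can be taken term by term. Uniformly in $|\bx_a|\le r$, we obtain
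\begin{align}
\EE\bra a\hat U^\dag\hat O\hat U\ket a-\langle\mathsf O\rangle_t&\to0,\\
\EE\bra a\hat U^\dag\varphi(\hat\bx)\hat U\ket a-\langle\varphi(\bx_a+\bX)\rangle_t&\to0,\label{eq:limh}\\
e^{i(x_{aL}+x_{aR})t}\,\EE\,U_{aa}-\braket{\Omega|\psi_t}&\to0.\label{eq:limU}
\end{align}

The matrix $\EE\,\hat U^\dag\hat O\hat U$ is diagonal, by invariance under sign changes of the basis vectors. So $\EE\,O(t)\to\langle\mathsf O\rangle_t$ for every admissible state. Finally, Duhamel's formula gives $\|\delta\hat U\|\le|t|\,\|\delta\hat V\|$. The gradients of $O(t)$, $F_N(t)$ and $U_{aa}$ with respect to the Gaussian variables are thus bounded by $\sqrt{\Lambda_*}$ times a polynomial in $\|\hat V\|$. By the Gaussian Poincar\'e inequality their variances are $O(\Lambda_*)$. This proves Eq.~(\ref{eq:limit}).

\section{The strength function and the transfer operator}
\label{app:T}

\emph{Regularity of $g$.} Let $\mu$ be the spectral measure of $\mathsf H$ in the state $\Omega$, and let $K(z)=\int du\,k(u)/(z-u)$. The function $k$ is smooth and compactly supported. Hence $K$ and all its derivatives are bounded and continuous on $\mathrm{Im}\,z\ge0$. The same holds for
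\[
\Sigma(z)=\int du\,k(u)g(z-u)=\int\mu(dy)\,K(z-y).
\]
On the real axis $-\mathrm{Im}\,\Sigma=\pi\,k*\mu$, where $*$ denotes convolution.

On the open set where $k*\mu>0$, the function $g=1/(z-\Sigma)$ has continuous boundary values with negative imaginary part. By Stieltjes inversion, this set lies in the support of $\mu$. It also contains the support, because $k>0$ near zero. The support is thus both open and closed, so it is the whole line.

It follows that $z-\Sigma(z)$ has no zero on $\mathrm{Im}\,z\geq0$. There $g$ is smooth, with
\begin{equation}\label{eq:gbound}
|g(z)|\ge\frac{c}{1+|z|},\qquad |g^{(m)}(z)|\le\frac{C_m}{1+|z|}\quad(m\ge0).
\end{equation}
The function $A(z)=-\mathrm{Im}\,g(z)/\pi$ is a positive probability density on each horizontal line. The imaginary part of Eq.~(\ref{eq:g}) reads
\begin{equation}\label{eq:Az}
A(z)=|g(z)|^2\Big[\frac{\mathrm{Im}\,z}{\pi}+\int du\,k(u)A(z-u)\Big],
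\end{equation}
which contains Eq.~(\ref{eq:A}).

\emph{The transfer operator.} For $\mathrm{Im}\,s\ge0$ and $\bxi\in\mathbb C^2$, we define on $L^1(\mathbb R)$
\begin{equation}
T_{s,\bxi}\,\varphi=q_s\cdot(k_{\bxi}*\varphi),\qquad q_s(y)=g(y+s)\,g(y)^* .
\end{equation}
Here $k_{\bxi}$ is defined like $k$, with $\kappa$ replaced by $\kappa e^{\bxi\cdot\bw}$. Convolution with $k_{\bxi}$ maps the unit ball into a bounded equicontinuous family, and $q_s$ is integrable. So $T$ is compact, with $\|T\|\le\|q_s\|_1\|k_{\bxi}\|_\infty$. By Eq.~(\ref{eq:gbound}), $T$ is smooth in $(s,\bxi)$, and its $s$ derivatives are bounded uniformly in $s$. For real $\chi$, the norm of $T_{s,(0,i\chi)}$ tends to zero as $|s|+|\chi|\to\infty$.

An eigenfunction with nonzero eigenvalue is bounded and continuous. Its supremum $m(R)$ over $|y|\ge R$ obeys $m(R)\le CR^{-2}m(R-R_0)$, where $R_0$ bounds the support of $k$. It therefore decays faster than any exponential. By induction, the same holds for generalized eigenfunctions. We can thus multiply them by $e^{cy}$. This shows that the nonzero eigenvalues and their multiplicities are unchanged under $\bxi\to\bxi+(c,c)$.

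{\bf Lemma.} \emph{Let $k_+$ be continuous, compactly supported and positive near zero. Let $w>0$ be continuous and integrable. Suppose that}
\begin{equation}\label{eq:comp}
|k_{\bxi}|\le k_+,\qquad |q_s|\,(k_+*w)\le w .
\end{equation}
\emph{Then the spectral radius of $T_{s,\bxi}$ is less than one, unless both relations are equalities everywhere.}

To prove it, suppose that the radius is at least one. By compactness, the adjoint has a bounded continuous eigenfunction $b$:
\[
\lambda b(y)=\int du\,k_{\bxi}(u)\,(q_sb)(y+u),\qquad|\lambda|\ge1 .
\]
Put $b_+(y)=\int du\,k_+(u)\,|q_sb|(y+u)$. Then $b_+\ge|b|$, while
\[
\int wb_+=\int|b|\,|q_s|\,(k_+*w)\le\int w|b| .
\]
Hence $b_+=|b|$. If $b$ vanishes at a point, it must then vanish in a neighborhood. The zero set is open and closed, so it is empty. Equality in the two estimates now forces equality in Eq.~(\ref{eq:comp}). This proves the lemma.

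We use it three times.

(i) \emph{One is a simple eigenvalue of $T_{0,\bm0}$.} By Eq.~(\ref{eq:A}), $T_{0,\bm 0}A=A$. Take $k_+=k$ and $w=A$. The proof above shows that each adjoint eigenfunction with eigenvalue one has no zero, and that its modulus is also an eigenfunction. The eigenspace is thus one-dimensional and is spanned by some $b>0$. There is no Jordan block, since $\int bA>0$.

The relation $B=|g|^2b$ is a bijection between these eigenfunctions and the integrable solutions of the integral equation in~(\ref{eq:B}). So $B$ exists and is unique and positive. The decay estimate above applies to both $A$ and $B$. We normalize $b$ by $\int B=1$. The spectral projection is
\begin{equation}\label{eq:P}
P\varphi=2\pi\tau\,A\int b\,\varphi,\qquad \tau=\Big(2\pi\int bA\Big)^{-1}.
\end{equation}

(ii) \emph{For real $\chi$ and $(s,\chi)\ne(0,0)$, the spectral radius of $T_{s,(0,i\chi)}$ is less than one.} Take $k_+=k$ and $w(y)=\sqrt{A(y+s)A(y)}$. Equation~(\ref{eq:comp}) follows from Eq.~(\ref{eq:Az}) and the Cauchy--Schwarz inequality. For $\mathrm{Im}\,s>0$ the second relation is strict. For real $s\neq0$, equality everywhere would make $A(y+s)/A(y)$ locally constant. By normalization $A$ would then be periodic, which is impossible. For $\chi\ne0$ we have $|k_{\bxi}(0)|<k(0)$.

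(iii) \emph{If $\beta_L\ne\beta_R$, the spectral radius of $T_{0,-\bb/2}$ is less than one.} The tilted weight is $v(\bw)=\sqrt{\kappa(\bw)\kappa(-\bw)}$. Take $k_+=k_{-\bb/2}$ and $w=\sqrt{AB}$. Then
\[
\int d\bw\,v(\bw)\,w(y-u)\le\Big[\int d\bw\,\kappa(\bw)A(y-u)\int d\bw\,\kappa(-\bw)B(y-u)\Big]^{1/2}=\frac{w(y)}{|g(y)|^2}.
\]
Equality requires $e^{\bb\cdot\bw}A(y-u)/B(y-u)$ to be independent of $\bw$ wherever $v>0$. On the line $u=0$, this forces $\beta_L=\beta_R$.

\section{The long time limit}
\label{app:time}

Since $\ell^\dag_\phi\ell_{\phi'}$ is a number, every $\mathsf O$ is a linear combination of operators $LL'^\dag$. Here $L$ and $L'$ are products of operators $\ell_\phi$, possibly empty. By Eq.~(\ref{eq:Psi}),
\[
[L^\dag\Psi(z)]_n=\Psi_n(z)\,a_L(z-Y_n),\qquad a_L(z)=\braket{L\Omega|\Psi(z)}/g(z).
\]
The function $a_L$ is an integral of products of shifted $g$'s. It is bounded together with all its derivatives. For the empty product $a_L=1$, and for $L=\ell_\phi$ we have $a_L(z)=\int d\bw\,\kappa\,\phi^*g(z-u)$.

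For $\mathrm{Im}\,z>0$ we have $\int_0^\infty dt\,e^{izt}\psi_t=i\Psi(z)$. At fixed $n$, the norm of $[L^\dag\Psi(z)]_n$ is $O(1/(1+|z|))$ up to the real axis. Each component of $L^\dag\psi_t$ is thus square integrable in time. We apply Plancherel's theorem to each component and sum over $n$. For $\mathrm{Im}\,s>0$ and imaginary $\bxi$, dominated convergence gives
\begin{equation}\label{eq:laplace}
\int_0^\infty dt\,e^{ist}\big\langle Le^{\bxi\cdot\bX}L'^\dag\big\rangle_t=\frac1{2\pi}\sum_{n\geq0}\int dy\;T_{s,\bxi}^n\,j_s,
\qquad j_s(y)=q_s(y)\,a_L(y)^*a_{L'}(y+s).
\end{equation}
The identity for a single $n$ holds for all $\bxi$.

Take $\bxi=\bm 0$. Write $C(t)=\langle LL'^\dag\rangle_t$, and $\tilde C(s)$ for its transform. By (ii), the series sums to $(1-T)^{-1}$. Outside any neighborhood of $s=0$, $\tilde C$ therefore extends to the real axis with all derivatives bounded.

Let $\lambda(s,\theta)$ be the eigenvalue of $T_{s,(0,\theta)}$ that continues the simple eigenvalue in (i). It is smooth near the origin, and so is its projection. Near $s=0$ we then have
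\begin{equation}
\tilde C(s)=\frac{G(s)}{1-\lambda(s,0)}+\text{smooth},
\end{equation}
where $G$ is smooth. Equation~(\ref{eq:P}) gives $G(0)=\tau C_\infty$, with
\begin{equation}\label{eq:state}
C_\infty=\int dy\,B(y)\,a_L(y)^*\,a_{L'}(y).
\end{equation}
For $L=L'=1$ we know that $\tilde C=i/s$ and $C_\infty=1$. Conservation of probability thus fixes
\begin{equation}\label{eq:ds}
\partial_s\lambda(0,0)=i\tau\neq0 .
\end{equation}
Consequently, for general $L$ and $L'$, the function $\tilde C(s)-iC_\infty/s$ is smooth on $\mathrm{Im}\,s\geq0$, and all its derivatives are bounded.

This function is the Fourier transform of $C(t)-C_\infty$ restricted to $t>0$. Convolve the latter with a smooth bump of width $\delta\le1$. After $2m$ integrations by parts in $s$, the result is $O(\delta^{-1}t^{-2m})$. The function $C$ is Lipschitz because $\|\partial_t\psi_t\|=\|\mathsf H\Omega\|$. So the convolution changes it by $O(\delta)$ for $t>1$. The choice $\delta=t^{-m}$ gives $C(t)=C_\infty+O(t^{-m})$ for every $m$.

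The current is $2\,\mathrm{Im}\langle\ell_{\omega_R}\rangle_t$. Using $\mathrm{Im}\,g^*=\pi A$ in Eq.~(\ref{eq:state}), we obtain Eq.~(\ref{eq:J}). This completes the proof of Theorem 1.

To prove Eq.~(\ref{eq:Zmom}), let $Z_n(t)\ge0$ be the contribution to $Z$ from the lists of length $n$. Its transform is $\int dy\,T^n_{s,-\bb/2}\,q_s/2\pi$. By monotone convergence along imaginary $s$, the moment $\int_0^\infty dt\,t^mZ_n$ is the modulus of the $m$th derivative of this transform at $s=0$.

By (iii), $\|T^n_{0,-\bb/2}\|\le C\vartheta^n$ for some $\vartheta<1$. The Leibniz rule gives $(n+1)^m$ terms. Each has at most $m$ differentiated factors, separated by powers of $T_{0,-\bb/2}$. The moment is therefore at most $C_m(n+1)^m\vartheta^n$, which is summable over $n$.

\section{The variance at zero and small bias}
\label{app:var}

\emph{Expansion of the eigenvalue.} First-order perturbation theory gives $\partial_\theta\lambda(0,0)=\tau J$. At equal temperatures this vanishes, and Eq.~(\ref{eq:ds}) leads to
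\begin{equation}\label{eq:expand}
\lambda(s,\theta)=1+\tau\,(is+\mathcal D\theta^2)+O(|s|^2+|s\theta|+|\theta|^3).
\end{equation}
This defines $\mathcal D$. It is real because $T_{0,(0,\theta)}$ is real for real $\theta$.

Let us show that $\mathcal D>0$. For small $|u|$, the distribution of $\omega_R$ at fixed $u$ has bounded support and a variance bounded from below. Hence $|k_{(0,i\chi)}(u)|\le k(u)-c\chi^2$ for small $|u|$ and $|\chi|$. Choose the eigenfunction $\varphi_\chi$ so that it tends to $A$ in $L^1$ as $\chi\to0$. Then
\[
|\lambda(0,i\chi)|\int b\,|\varphi_\chi|\le\int B\,\big(|k_{(0,i\chi)}|*|\varphi_\chi|\big)\le\int b\,|\varphi_\chi|-c'\chi^2
\]
with $c'>0$. Comparison with Eq.~(\ref{eq:expand}) gives $\mathcal D>0$.

\emph{Proof of Theorem 3(b).} The function $h$ in Eq.~(\ref{eq:Fh}) is smooth and compactly supported. Write
\[
h(\bX)=\int d\nu\,d\chi\,\tilde h(\nu,\chi)\,e^{i\nu(X_L+X_R)+i\chi X_R},
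\]
where $\tilde h$ is a Schwartz function. The parameter $\nu$ only conjugates $T$ by the isometry $e^{i\nu y}$. By Eq.~(\ref{eq:laplace}), the transform of $F=\lim F_N$ is
\begin{equation}
\tilde F(s)=\int\frac{d\nu\,d\chi}{2\pi}\,\tilde h(\nu,\chi)\int dy\,e^{i\nu y}\big(1-T_{s,(0,i\chi)}\big)^{-1}\big(e^{-i\nu y}q_s\big).
\end{equation}
By (ii), the inverse is bounded and continuous outside any neighborhood of $(s,\chi)=(0,0)$. So $\tilde F$ is continuous up to the real axis at $s\ne0$.

Near the origin we use Eqs.~(\ref{eq:P}) and~(\ref{eq:expand}), together with $|-is+\mathcal D\chi^2|\ge c(|s|+\chi^2)$. After the $\nu$ integration, the integrand is
\[
\frac{h_*}{-is+\mathcal D\chi^2}+O\Big(1+\frac{|\chi|}{|s|+\chi^2}\Big),
\]
where
\begin{equation}\label{eq:hstar}
h_*=\frac1{2\pi}\int dy\,dy'\,d\omega\;A(y)\,B(y')\,h(y-y'-\omega,\omega)>0 .
\end{equation}
Integration over $\chi$ gives $\tilde F(s)=\pi h_*/\sqrt{-i\mathcal Ds}+O(\ln(1/|s|))$. Since $s\tilde F(s)\to0$, the measure $W$ has no atom at zero. Its density $\mathrm{Re}\,\tilde F(\epsilon)/\pi$ obeys Eq.~(\ref{eq:sqrt}). The relation between $\mathcal D$ and $J$ is derived in Eq.~(\ref{eq:kubo}) below.

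\emph{Proof of Theorem 4.} The measure $\mu$ is weakly continuous in $\bb$, as is seen from the Dyson series for $\braket{\Omega|\psi_t}$. Hence $\Sigma=K*\mu$ and its derivatives are continuous in $\bb$, locally uniformly in $z$. The bounds~(\ref{eq:gbound}) are locally uniform in $\bb$. By dominated convergence, $T$ and its derivatives in $(s,\bxi)$ are norm continuous in $\bb$. So $\lambda$ and its derivatives are continuous in $\bb$ as well.

We have $\kappa(\bw)e^{-\Delta\beta\,\omega_R}=e^{\beta u}\kappa(-\bw)$. By Eq.~(\ref{eq:B}), $e^{\beta y}B$ is then an eigenfunction of $T_{0,(0,-\Delta\beta)}$ with eigenvalue one. For small $\Delta\beta$, this means that $\lambda(0,-\Delta\beta)=\lambda(0,0)=1$. The second derivative of $\lambda(0,\theta)$ between these points is $2\tau\mathcal D+o(1)$, with $\tau$ and $\mathcal D$ taken at zero bias. In that interval, therefore,
\[
\lambda(0,\theta)=1+[\tau\mathcal D+o(1)]\,\theta\,(\theta+\Delta\beta).
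\]
Taking the slope at $\theta=0$ and the value at the midpoint, we find
\begin{equation}\label{eq:kubo}
J=[\mathcal D+o(1)]\,\Delta\beta,\qquad 1-\lambda(0,-\Delta\beta/2)=[\tau+o(1)]\,\sigma/4 .
\end{equation}

The vectors $-\bb/2$ and $(0,-\Delta\beta/2)$ differ by a multiple of $(1,1)$. So $\lambda(\epsilon,-\Delta\beta/2)$ is the simple eigenvalue of $T_{\epsilon,-\bb/2}$ near one. By Eqs.~(\ref{eq:ds}) and~(\ref{eq:kubo}),
\[
1-\lambda(\epsilon,-\Delta\beta/2)=[\tau+o(1)]\,(\gamma-i\epsilon).
\]
At zero bias and $\epsilon=0$, the right and left eigenfunctions are $Ae^{-\beta y/2}$ and $be^{\beta y/2}$. The rest of the spectrum stays away from one. Hence
\begin{equation}
\int_0^\infty dt\,e^{i\epsilon t}Z(t)=\frac1{2\pi}\int dy\,\big(1-T_{\epsilon,-\bb/2}\big)^{-1}q_\epsilon
=\frac{\int Ae^{-\beta y/2}\int Be^{\beta y/2}+o(1)}{\gamma-i\epsilon}+O(1).
\end{equation}
The series for the inverse converges at real $\epsilon$ by the lemma. One takes the weight $\sqrt{w(y+\epsilon)w(y)}$, with $w$ as in (iii), and applies the Cauchy--Schwarz inequality once more.

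At zero bias $B\propto e^{-\beta y}A$, so the numerator tends to $\zeta$. The real part divided by $\pi$ is $W_0(\epsilon)$, which gives Eq.~(\ref{eq:lorentz}).

\begin{thebibliography}{99}
\bibitem{nenciu} G. Nenciu, J. Math. Phys. {\bf 48}, 033302 (2007).
\bibitem{jp} V. Jak\v{s}i\'c and C.-A. Pillet, Commun. Math. Phys. {\bf 226}, 131 (2002).
\bibitem{deutsch} J. M. Deutsch, Phys. Rev. A {\bf 43}, 2046 (1991).
\bibitem{srednicki} M. Srednicki, J. Phys. A {\bf 32}, 1163 (1999).
\bibitem{xu} X. Xu, C. Guo, and D. Poletti, Phys. Rev. A {\bf 105}, L040203 (2022); Phys. Rev. A {\bf 107}, 022220 (2023).
\bibitem{loga} R. Loganayagam \emph{et al.}, \emph{Solvable models of heat transport in quantum mechanics}, arXiv:2508.09253.
\bibitem{li} T. Li and R. Chen, \emph{Energy transport in randomly coupled quantum systems: a perturbative approach}, arXiv:2606.09308.
\bibitem{lp} J. L. Lebowitz and L. Pastur, J. Phys. A {\bf 37}, 1517 (2004).
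\bibitem{erdos} L. Erd\H{o}s, J. Henheik, J. Reker, and V. Riabov, \emph{Prethermalization for deformed Wigner matrices}, arXiv:2310.06677.
\bibitem{dr} L. Dabelow and P. Reimann, Phys. Rev. Lett. {\bf 124}, 120602 (2020).
\bibitem{wang} P. Wang, \emph{A theory of nonequilibrium steady states in quantum chaotic systems}, arXiv:1607.05231.
\bibitem{yang} X. Yang and P. Wang, \emph{Density matrix of chaotic quantum systems}, arXiv:1808.06881.
\bibitem{foini} L. Foini, A. Dymarsky, and S. Pappalardi, \emph{Out-of-equilibrium eigenstate thermalization hypothesis}, arXiv:2406.04684.
\bibitem{wigner} E. P. Wigner, Ann. Math. {\bf 62}, 548 (1955).
\bibitem{shl} D. Shlyakhtenko, Int. Math. Res. Not. {\bf 1996}, 1013 (1996).
\bibitem{nca} N. S. Wingreen and Y. Meir, Phys. Rev. B {\bf 49}, 11040 (1994).
\bibitem{hh} H. Hennion and L. Herv\'e, \emph{Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness} (Springer, Berlin, 2001).
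\bibitem{schnak} J. Schnakenberg, Rev. Mod. Phys. {\bf 48}, 571 (1976).
\bibitem{jopp} V. Jak\v{s}i\'c, Y. Ogata, Y. Pautrat, and C.-A. Pillet, \emph{Entropic fluctuations in quantum statistical mechanics. An introduction}, arXiv:1106.3786.
\bibitem{wild} D. S. Wild and \'A. M. Alhambra, PRX Quantum {\bf 4}, 020340 (2023).
\bibitem{bvh} A. S. Bandeira and R. van Handel, Ann. Probab. {\bf 44}, 2479 (2016), Theorem 1.1.
\end{thebibliography}

\end{document}
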